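\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\Ab}{\mathcal{A}\mathrm{b}}
\newcommand{\vect}{k\textrm{-vect}}
\newcommand{\fmod}{\textrm{mod-}}
\newcommand{\Mod}{\textrm{Mod-}}
\newcommand{\proj}{\textrm{proj-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
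\DeclareMathOperator{\ev}{ev}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}
\newtheorem{REM}[LEM]{Remark}
\newtheorem{DEF}[LEM]{Definition}

\begin{document}

\title[Highest weight categories over arbitrary posets]{Envelopes of exact categories and highest weight categories over arbitrary posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodzenta and Bondal showed that highest weight categories with finitely many simple objects are the abelian envelopes of thin exact categories. We extend this correspondence to arbitrary posets and arbitrary strata, without a ground field and without finiteness conditions on Hom or Ext. The abelian envelope is replaced by a Grothendieck category, the ind-envelope, which we characterise by two intrinsic axioms.

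We find all posets over which thin categories of finite type always have a right abelian envelope.

Ringel duality is described as the passage to exact functors with values in vector spaces. It is an involution on categories of finite type if and only if the poset is interval finite. This extends the semi-infinite Ringel duality of Brundan and Stroppel to categories which have neither projective nor tilting objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to find out how much of the relation between highest weight categories and exact categories depends on finiteness. A.~Bodzenta and A.~Bondal proved in \cite{BB} that highest weight categories with finitely many simple objects are exactly the right abelian envelopes of \emph{thin} exact categories, and that Ringel duality exchanges the right and the left envelope. Many highest weight categories in representation theory have infinitely many simple objects, and the original definition \cite{CPS} allows this.

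Two difficulties appear for an infinite poset $\La$. A thin category may have no projective objects, whereas the proof in \cite{BB} rests on a projective generator. It may also have no abelian envelope. We deal with the second difficulty by working with the Grothendieck category $\wh{\eE}$ of left exact functors on $\eE$, which we call the \emph{ind-envelope}. If the right abelian envelope exists, it consists of the finitely presented objects of $\wh{\eE}$. We deal with the first by rewriting the axiom on projective covers as a lifting property for arbitrary epimorphisms onto a simple object.

Our main result is that, \emph{for every poset $\La$, highest weight Grothendieck categories are exactly the ind-envelopes of $\La$-thin categories} (Theorem \ref{thm_hw}). No ground field and no finiteness of $\Hom$ or $\Ext^1$ is assumed. The same holds when the strata are arbitrary weakly idempotent split exact categories (Theorem \ref{thm_strat}). The theorem of \cite{BB} is the case of a finite poset and finite dimensional $\Hom$ and $\Ext^1$.

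We then find the exact range of the two results which accompany that theorem, under a finiteness condition on $\Hom$, $\Ext^1$ and the strata which we call \emph{finite type}. \emph{All $\La$-thin categories of finite type have a right abelian envelope if and only if every non-maximal element of $\La$ has finitely many elements below it} (Theorem \ref{thm_exist}). \emph{Ringel duality is an involution on the categories of finite type if and only if $\La$ is interval finite} (Theorem \ref{thm_bidual}).

The construction of a highest weight category from its standard objects goes back to V.~Dlab and C.~M.~Ringel \cite{DR}. Its extensions by T.~Adachi and M.~Tsukamoto \cite{AT,AT2} concern finite posets. So does the sequel \cite{BB2} to \cite{BB}, which asks for infinite versions of its own criteria. A.~Nordskova \cite{No} identified abelian envelopes with those quotient categories of W.~Rump \cite{Ru} which are abelian.

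Two earlier works are closest to ours. M.~Dyer \cite{Dy} introduced stratified exact categories and showed that left exact functors on them carry a highest weight structure in a weak sense. The passage from $\eE$ to $\wh{\eE}$ in Theorems \ref{thm_strat} and \ref{thm_hw} is thus his idea. What we add there is a pair of axioms which single out the ind-envelopes among Grothendieck categories. J.~Brundan and C.~Stroppel \cite{BS}, following a sketch in \cite{EL}, developed highest weight and $\varepsilon$-stratified categories over infinite posets. They established Ringel duality in the lower finite, the upper finite and the tilting-bounded essentially finite case; see \cite{Zh} for a recent description of the upper finite duality for modular category $\mathcal{O}$ through finite subquotients. Theorem \ref{thm_bidual} removes these restrictions, including tilting-boundedness, and keeps only interval finiteness.

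\vspace{0.3cm}
\textbf{The contents, section by section.}

In Section \ref{sec_strat} we define $\La$-stratified and $\La$-thin exact categories and their exact subquotient functors. For finite $\La$ and finite type we construct a projective generator, see Proposition \ref{prop_proj}.

Section \ref{sec_ind} collects the properties of ind-envelopes. It contains a criterion for a Grothendieck category to be the ind-envelope of a given subcategory, see Proposition \ref{prop_recog}.

The correspondence is proved in Section \ref{sec_hw}. We also describe a thin category inside its ind-envelope by the vanishing of $\Ext^1$ into costandard objects, see Theorem \ref{thm_ext}. The categories of \cite{BS} satisfy our axioms. Every highest weight category in the original sense of \cite{CPS} is recovered from a thin category as well, see Proposition \ref{prop_cps}.

Section \ref{sec_exist} treats the existence of abelian envelopes. The left envelope can fail to exist already for $\La=\mathbb{N}$, so it cannot serve as the definition of the Ringel dual.

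In Section \ref{sec_ringel} we define the Ringel dual of $\eE$ instead as
$$
\eE^*=\{\textrm{exact functors }\eE^{\opp}\to\vect\textrm{ vanishing on almost all strata}\}.
$$
We prove the biduality theorem and compare $\eE^*$ with the definition by tilting objects, see Proposition \ref{prop_tilt}.

Appendix \ref{sec_app} lists the facts on Grothendieck categories that we use.

\vspace{0.3cm}
\textbf{Notation.} Exact categories are essentially small. A \emph{fully exact} subcategory is a full subcategory closed under extensions, with the induced conflations, and $\fF(-)$ denotes extension closure. For an algebra $B$ over a field $k$, we write $\Mod B$, $\fmod B$ and $\proj B$ for all, finite dimensional, and finite dimensional projective right modules. The $k$-linear dual is $(-)^\vee$.

A poset is \emph{lower finite} if all sets $\La_{\leq\la}$ are finite, \emph{upper finite} if all $\La_{\geq \la}$ are, and \emph{interval finite} if all $\La_{\geq\la}\cap\La_{\leq\mu}$ are. A subset is \emph{convex} if it contains the interval between any two of its elements. We always use the highest weight order, which is opposite to the canonical order of a thin category in \cite{BB}.

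\section{Stratified exact categories}\label{sec_strat}

We introduce the exact side of the correspondence. Our definition is a variant of those in \cite{Dy} and \cite[Section 5.1]{BB}.

\subsection{Stratifications and subquotient functors}~\\

An exact category is \emph{weakly idempotent split} if every retraction in it has a kernel. Equivalently, $g$ is a deflation whenever some composite $gf$ is one \cite[Proposition 7.6]{Bu}.

\begin{DEF}\label{def_strat}
Let $\La$ be a poset. An exact category $\eE$ is \emph{$\La$-stratified} if it is endowed with weakly idempotent split, fully exact subcategories $\{\eE_\la\}_{\la\in\La}$, the \emph{strata}, such that
\begin{itemize}
\item[(E1)] $\Hom(\eE_\la,\eE_\mu)=0=\Ext^1(\eE_\la,\eE_\mu)$ unless $\la\leq\mu$,
\item[(E2)] every object has a finite filtration whose factors lie in the strata.
\end{itemize}
It is \emph{$\La$-thin} if each $\eE_\la$ consists of the finite direct sums of copies of an object $\Delta(\la)$ whose endomorphisms form a division ring.
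\end{DEF}

Equivalences of stratified categories are required to match the strata. The category $\eE^{\opp}$ is $\La^{\opp}$-stratified. Over an algebraically closed field, the thin categories of \cite{BB} are the $\Hom$- and $\Ext^1$-finite $\La$-thin categories with $\La$ finite, see \cite[Propositions 3.5 and 5.3]{BB}.

For $\Gamma\subset\La$ put $\eE_\Gamma=\fF(\{\eE_\la\}_{\la\in\Gamma})$. This category is $\Gamma$-stratified. In subscripts we abbreviate $\La_{\geq\la}$ to ${\geq}\la$, and similarly for the other inequalities.

\begin{LEM}\label{lem_torsion}
Let $\eE$ be $\La$-stratified and $U\subset \La$ an upper ideal. Every $X\in\eE$ fits into a functorial conflation $X_U\to X\to X/X_U$ with $X_U\in\eE_U$ and $X/X_U\in\eE_{\La\setminus U}$. Both outer terms are exact functors of $X$. Moreover, $\eE$ is weakly idempotent split.
\end{LEM}
\begin{proof}
By (E1), $\Hom$ and $\Ext^1$ from $\eE_U$ to $\eE_{\La\setminus U}$ vanish. By (E2), every object is filtered by objects of these two subcategories. Such subcategories form a perpendicular torsion pair \cite[Lemma 2.7]{BB}, and both functors of a perpendicular torsion pair are exact \cite[Theorem 2.11]{BB}.

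An exact category is weakly idempotent split if both halves of a perpendicular torsion pair in it are \cite[Proposition 2.24]{BB}. By induction this applies to $\eE_\Gamma$ for finite $\Gamma$. Every retraction lies in such a subcategory.
\end{proof}

Let $\Gamma$ be convex. Write $\Gamma=U\setminus V$ for upper ideals $V\subset U$. The smallest choice of $U$ is the upper ideal generated by $\Gamma$. We get an exact functor
$$
\pi_\Gamma\colon\eE\to\eE_\Gamma,\qquad \pi_\Gamma X=X_U/X_V .
$$
It is the identity on $\eE_\Gamma$ and vanishes on the other strata. It does not depend on $U$: the natural map from the functor defined by the smallest $U$ is invertible on the strata, hence everywhere by the five lemma. In particular, $\pi_\la X=X_{\geq\la}/X_{>\la}$.

The \emph{support} of $X$ is the set of $\la$ with $\pi_\la X\neq0$. By exactness, it is the set of strata which contain a non-zero factor of any given filtration of $X$ as in (E2). Hence it is finite, and it lies in $\Gamma$ if and only if $X\in\eE_\Gamma$.

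\subsection{Projective generators in finite type}~\\

\begin{DEF}
A $k$-linear $\La$-stratified category is \emph{of finite type} if it is $\Hom$- and $\Ext^1$-finite and each stratum is equivalent, as a $k$-linear exact category, to $\proj B$ or to $\fmod B$ for a finite dimensional algebra $B$ depending on the stratum.
\end{DEF}

The two alternatives correspond to the two signs in \cite{BS}. For a thin category the condition on the strata follows from $\Hom$-finiteness. If $\eE$ is of finite type, so is $\eE^{\opp}$.

An additive subcategory $\pP$ of projective objects is \emph{projectively generating} if every object is the target of a deflation from an object of $\pP$. We call $P$ a \emph{projective generator} if the objects $P^n$ form such a subcategory.

The next proof follows the method of universal extensions, \textit{cf.} \cite{DR}, \cite[Proposition 3.7]{BB}, \cite{AT}. An object of maximal length is used for a similar purpose in \cite{CW}.

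\begin{PROP}\label{prop_proj}
If $\La$ is finite and $\eE$ is of finite type, then $\eE$ has a projective generator.
\end{PROP}
\begin{proof}
We use induction on $|\La|$. Let $\la$ be maximal, $Q$ a projective generator of $\eE_{\La\setminus\{\la\}}$, and $B\in\eE_\la$ the free module of rank one. We first find a conflation $N\to R\to Q$ with $N\in\eE_\la$ and $\Ext^1(R,\eE_\la)=0$.

If $\eE_\la=\proj B$, take the extension of $Q$ by $N=B^r$ given by a basis of $\Ext^1(Q,B)$. The map $\Hom(N,B)\to\Ext^1(Q,B)$ is onto and $\Ext^1(N,B)=0$. Hence $\Ext^1(R,B)=0$.

If $\eE_\la=\fmod B$, consider the conflations $N\to R\to Q$ with $N\in\eE_\la$ such that every morphism from $R$ to a simple $B$-module vanishes on $N$. The one with $N=0$ qualifies. For all of them $\Hom(N,S)$ embeds into $\Ext^1(Q,S)$ for simple $S$. This bounds the top of $N$, hence its length. Choose one with $N$ of maximal length.

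Suppose that $S\to R'\to R$ is a non-split conflation with $S$ simple. The kernel $N'$ of $R'\to Q$ is an extension of $N$ by $S$. A morphism from $R'$ to a simple module vanishes on $S$, as otherwise it would split the conflation. So it factors through $R$ and vanishes on $N'$. This contradicts maximality. Thus $\Ext^1(R,\eE_\la)=0$.

In both cases $\Ext^1(-,\eE_{\La\setminus\{\la\}})$ vanishes on $Q$ and on $\eE_\la$, hence on $R$. Therefore $R$ and $B$ are projective in $\eE$. Given $X$, choose a deflation $B^m\to X_{\geq\la}$ and lift a deflation $R^n\to Q^n\to X/X_{\geq\la}$ to $X$. The resulting map $B^m\oplus R^n\to X$ is a deflation by the five lemma \cite[Corollary 3.2]{Bu}. So $B\oplus R$ is a projective generator.
\end{proof}

\section{Ind-envelopes of exact categories}\label{sec_ind}

This section is preparatory, and its statements are essentially known. We put them in the form needed later.

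\subsection{The ind-envelope and the abelian envelope}~\\

The \emph{ind-envelope} of an exact category $\eE$ is the category $\wh{\eE}=\Lex(\eE^{\opp},\Ab)$ of left exact functors. We use the following parts of the Gabriel--Quillen theorem, see \cite[Appendix A]{Bu}.

The category $\wh{\eE}$ is Grothendieck. Its inclusion into the category $\Fun(\eE^{\opp},\Ab)$ of additive functors has an exact left adjoint. This adjoint kills the \emph{effaceable} functors, that is, those $F$ for which each $x\in F(X)$ is annihilated by some deflation onto $X$. The Yoneda functor makes $\eE$ a fully exact generating subcategory of $\wh{\eE}$ with the property:
\begin{itemize}
\item[$(*)$] for every epimorphism $M\to X$ with $X\in\eE$, there are $X'\in\eE$ and a morphism $X'\to M$ such that the composite $X'\to X$ is a deflation.
\end{itemize}
Filtered colimits in $\wh{\eE}$ are computed pointwise, so the objects of $\eE$ are finitely presented.

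\begin{LEM}\label{lem_basic}
\begin{enumerate}
\item A functor $Y\in\wh{\eE}$ is exact if and only if $\Ext^1(\eE,Y)=0$.
\item If $\eE$ is weakly idempotent split, it is closed under kernels of epimorphisms in $\wh{\eE}$.
\item If $\pP\subset\eE$ is projectively generating, then $\wh{\eE}\simeq\Fun(\pP^{\opp},\Ab)$.
\end{enumerate}
\end{LEM}
\begin{proof}
(1) The `if' part follows from the long exact sequence. Conversely, by $(*)$ any extension of $X\in\eE$ by $Y$ is the pushout of a conflation $K\to X'\to X$ along some $K\to Y$. If $Y$ is exact, this map extends to $X'$, and the extension splits.

(2) By $(*)$, an epimorphism between objects of $\eE$ becomes a deflation after precomposition with some morphism. Hence it is a deflation.

(3) By $(*)$, every epimorphism onto an object of $\pP$ splits. So $\pP$ is a generating family of finitely generated projective objects of $\wh{\eE}$, and the claim is the usual characterisation of module categories.
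\end{proof}

The \emph{right abelian envelope} $\aA_r(\eE)$ is the target of a universal right exact functor from $\eE$ to an abelian category \cite[Definition 4.2]{BB}. The left envelope is $\aA_l(\eE)=\aA_r(\eE^{\opp})^{\opp}$.

\begin{PROP}[\textit{cf.} \cite{BB,No}]\label{prop_coherent}
A weakly idempotent split exact category $\eE$ has a right abelian envelope if and only if $\wh{\eE}$ is locally coherent. In this case $\aA_r(\eE)$ is the category of finitely presented objects of $\wh{\eE}$, and $\wh{\eE}\simeq\Ind\aA_r(\eE)$.
\end{PROP}
\begin{proof}
If $\aA_r(\eE)$ exists, then $\wh{\eE}\simeq\Ind\aA_r(\eE)$ by the proof of \cite[Lemma 4.5]{BB}, and this category is locally coherent. Conversely, suppose that the finitely presented objects form an abelian subcategory. Each of them is a quotient of an object of $\eE$, and $\eE$ is closed under extensions and kernels of epimorphisms. An abelian category with these properties is $\aA_r(\eE)$ by \cite[Theorem 4.11]{BB}.
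\end{proof}

\subsection{Recognising an ind-envelope}~\\

\begin{PROP}\label{prop_recog}
Let $\gG$ be a Grothendieck category and $\eE\subset\gG$ a fully exact generating subcategory of finitely generated objects which satisfies $(*)$. Then $R(M)=\Hom(-,M)|_{\eE}$ defines an equivalence $\gG\simeq\wh{\eE}$.
\end{PROP}
\begin{proof}
By the Gabriel--Popescu theorem for a family of generators \cite{Ku}, the functor $R\colon\gG\to\Fun(\eE^{\opp},\Ab)$ is fully faithful and has an exact left adjoint $T$. It takes values in $\wh{\eE}$.

We check that $TF=0$ implies that $F$ is effaceable. For $x\in F(X)$, let $S$ be the kernel of the corresponding map $RX\to F$. Exactness of $T$ gives $TS\simeq X$. So the morphisms to $X$ which belong to $S$ are jointly epimorphic. As $X$ is finitely generated, finitely many of them suffice, and $S$ contains an epimorphism. By $(*)$, it contains a deflation.

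For $F\in\wh{\eE}$, the kernel and cokernel of the unit $F\to RTF$ are killed by $T$, hence effaceable. So the unit is an isomorphism in $\wh{\eE}$.
\end{proof}

\section{Highest weight categories as ind-envelopes of thin categories}\label{sec_hw}

We prove the correspondence first for arbitrary strata and then specialise it to thin categories. Afterwards we locate a thin category in its ind-envelope and compare our axioms with earlier ones. Throughout, $\La$ is an arbitrary poset.

\subsection{Standardly stratified Grothendieck categories}~\\

Let $\gG$ be a locally finitely generated Grothendieck category. Suppose that an element of $\La$, the \emph{weight}, is assigned to each isomorphism class of simple objects. The \emph{weights of an object} are the weights of its simple subquotients.

\begin{DEF}\label{def_standard}
A \emph{standard $\La$-stratification} of $\gG$ consists of such an assignment and of fully exact subcategories $\dD_\la$, $\la\in\La$, of finitely generated objects. Each $\dD_\la$ is required to be closed under kernels of epimorphisms, and:
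\begin{itemize}
\item[(S1)] All weights of an object of $\dD_\la$ are $\leq\la$, and all its simple quotients have weight $\la$.
\item[(S2)] Let $Y$ be simple of weight $\la$ or an object of $\dD_\la$. For every epimorphism $M\to Y$ there is an exact sequence $0\to K\to X\to X''\to0$, with $X''\in\dD_\la$ and $K\in\fF(\{\dD_\mu\}_{\mu>\la})$, and a morphism $X\to M$ such that the composite $X\to Y$ is an epimorphism.
\end{itemize}
\end{DEF}

We write $\fF(\dD)$ for the extension closure of all $\dD_\la$. A non-zero quotient of an object of $\dD_\la$ has a simple quotient, so (S1) gives
\begin{equation}\label{eq_hom}
\Hom(\dD_\la,M)=0\quad\textrm{unless $\la$ is a weight of $M$.}
\end{equation}

The next lemma takes the place of projective covers.

\begin{LEM}\label{lem_lift}
Let $\eE$ be $\La$-stratified, $M\to N$ an epimorphism in $\wh{\eE}$, and $f\colon X\to N$ a morphism with $X\in\eE_\la$. There is a deflation $d\colon X'\to X$ with $X'\in\eE_{\geq\la}$ such that $fd$ lifts to $M$. If $\eE$ is $\La$-thin, one can arrange that $\ker d\in\eE_{>\la}$.
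\end{LEM}
\begin{proof}
Property $(*)$ for $M\times_NX\to X$ gives a deflation $Z\to X$ whose composite with $f$ lifts. By Lemma \ref{lem_torsion}, its restriction to $X'=Z_{\geq\la}$ is a deflation onto $X_{\geq\la}=X$. This restriction factors through a deflation $\pi_\la X'\to X$. In the thin case the latter has a section, and we replace $X'$ by the pullback of $X'\to\pi_\la X'$ along the section.
\end{proof}

\begin{THM}\label{thm_strat}
\begin{enumerate}
\item If $\eE$ is a $\La$-stratified exact category, then $\wh{\eE}$ has a unique standard $\La$-stratification with $\dD_\la=\eE_\la$.
\item If $\gG$ is standardly $\La$-stratified, then $\fF(\dD)$ is $\La$-stratified by the $\dD_\la$, and $\gG\simeq\wh{\fF(\dD)}$.
\end{enumerate}
These constructions are mutually inverse up to equivalence.
\end{THM}
\begin{proof}
(1) Let $L\in\wh{\eE}$ be simple. It receives a non-zero morphism from an object of $\eE$. Restrict it to the first step of a filtration on which it is non-zero. This shows that $L$ is a quotient of some $X\in\eE_\la$.

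Suppose that $L$ is also a quotient of a subobject $M$ of some $Y\in\eE_\mu$. Lemma \ref{lem_lift} gives a non-zero morphism $X'\to M\subset Y$ with $X'\in\eE_{\geq\la}$. So $\la\leq\mu$ by (E1). By symmetry, $L$ is a quotient of objects of only one stratum $\eE_\la$. We define its weight to be $\la$, as (S1) forces us to do. The same inequality then proves (S1).

An object $Y$ as in (S2) is a quotient of an object of $\eE_\la$. Hence (S2) follows from Lemma \ref{lem_lift} and the conflation $X'_{>\la}\to X'\to\pi_\la X'$. Finally, an epimorphism between objects of $\eE_\la$ has its kernel in $\eE$ by Lemmas \ref{lem_torsion} and \ref{lem_basic}(2). The support of the kernel lies in $\{\la\}$, because all $\pi_\mu$ are exact.

(2) Each $\dD_\la$ is weakly idempotent split, being closed under kernels of epimorphisms. Condition (E2) holds by definition. To check (E1), take $Y\in\dD_\la$ and $N\in\dD_\mu$ with $\la\not\leq\mu$. Then $N$ has no weight $\geq\la$, so $\Hom(\dD_\la,N)=0$ by \eqref{eq_hom}.

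Consider an extension $0\to N\to M\to Y\to0$ and choose $X\to M$ as in (S2). Since $M$ has no weight $>\la$, this morphism kills $K$. It induces $g\colon X''\to M$, whose composite to $Y$ is an epimorphism. The kernel of $X''\to Y$ lies in $\dD_\la$, and $g$ maps it to $N$, hence to zero. So $g$ induces a section $Y\to M$. This proves (E1).

It remains to verify the assumptions of Proposition \ref{prop_recog} for $\eE=\fF(\dD)$. Its objects are finitely generated. Let $M\in\gG$ be finitely generated and $M'\subset M$ the sum of the images of all morphisms from objects of $\eE$. If $M'\neq M$, then $M/M'$ has a simple quotient $L$, and the epimorphism $M\to L$ violates (S2). Thus $\eE$ generates $\gG$.

We prove $(*)$ for an epimorphism $M\to Y$ by induction on the length of a filtration of $Y\in\eE$. If $Y\in\dD_\la$, take $X\to M$ as in (S2). By \eqref{eq_hom}, the map $X\to Y$ kills $K$. Hence it is the composite of the deflations $X\to X''\to Y$.

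Now let $Y_1\to Y\to Y_2$ be a conflation such that $(*)$ holds for $Y_1$ and $Y_2$. Choose $X_1\to M\times_YY_1$ and $X_2\to M$ which induce deflations $X_i\to Y_i$. By the snake lemma, $X_1\oplus X_2\to Y$ is an epimorphism, and its kernel is an extension of the kernels of these two deflations. So it is a deflation.

Thus $\gG\simeq\wh{\eE}$, by an equivalence which extends the Yoneda embedding of $\eE$. It preserves weights by the uniqueness in (1). Conversely, the extension closure of the strata in $\wh{\eE}$ is $\eE$. This gives the last assertion.
\end{proof}

\subsection{Highest weight categories and thin categories}~\\

\begin{DEF}\label{def_hw}
Let $\gG$ be a locally finitely generated Grothendieck category, with isomorphism classes of simple objects $L(\la)$ indexed by $\La$. It is a \emph{highest weight category} if there are epimorphisms $p_\la\colon\Delta(\la)\to L(\la)$ such that:
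\begin{itemize}
\item[(hw1)] The kernel $\rad\Delta(\la)$ of $p_\la$ contains every proper subobject of $\Delta(\la)$. Its simple subquotients are of the form $L(\mu)$ with $\mu<\la$.
\item[(hw2)] For every epimorphism $M\to L(\la)$ there is an epimorphism $d\colon X\to\Delta(\la)$ with kernel in $\fF(\{\Delta(\mu)\}_{\mu>\la})$ such that $p_\la d$ lifts to $M$.
\end{itemize}
The $\Delta(\la)$ are the \emph{standard objects}, and $\fF(\Delta)$ is their extension closure.
\end{DEF}

Axiom (hw2) is modelled on the truncated projective modules of \cite{RW}. The axioms do not ask that $\fF(\Delta)$ generate, that the $\Delta(\la)$ be finitely presented, or that any $\Ext$-group vanish. These properties are consequences.

\begin{THM}\label{thm_hw}
\begin{enumerate}
\item If $\eE$ is $\La$-thin, then $\wh{\eE}$ is a highest weight category with standard objects $\Delta(\la)$, and $\fF(\Delta)=\eE$.
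\item If $\gG$ is a highest weight category, then $\fF(\Delta)$ is $\La$-thin, and $\gG\simeq\wh{\fF(\Delta)}$.
\end{enumerate}
\end{THM}
\begin{proof}
(1) We use the weights given by Theorem \ref{thm_strat}. By Lemma \ref{lem_lift} and \eqref{eq_hom}:
\begin{itemize}
\item[$(\dagger)$] if $M$ has no weight $>\la$, then morphisms from $\Delta(\la)$ lift along any epimorphism $M\to N$.
\end{itemize}
Suppose that $\Delta(\la)=M_1+M_2$. By $(\dagger)$, the identity of $\Delta(\la)$ is a sum $a_1+a_2$ with $a_i$ factoring through $M_i$. One of the $a_i$ is non-zero, hence invertible, and then $M_i=\Delta(\la)$. As $\Delta(\la)$ is finitely generated, the sum $\rad\Delta(\la)$ of all its proper subobjects is therefore proper.

Let $L(\la)=\Delta(\la)/\rad\Delta(\la)$. It is simple of weight $\la$. Every simple object of weight $\la$ is a quotient of some $\Delta(\la)^n$, so it is isomorphic to $L(\la)$. If $L(\la)$ were a subquotient of $\rad\Delta(\la)$, then $(\dagger)$ would give a non-zero endomorphism of $\Delta(\la)$ with image in $\rad\Delta(\la)$. This is impossible, so (hw1) holds. Axiom (hw2) is Lemma \ref{lem_lift} for $f=p_\la$.

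(2) Give $L(\la)$ the weight $\la$, and let $\dD_\la$ consist of the objects isomorphic to some $\Delta(\la)^n$. By (hw1), they are finitely generated and satisfy (S1). Hence \eqref{eq_hom} holds. So if $M$ has no weight $>\la$, the lift in (hw2) kills $\ker d$, and $p_\la$ itself lifts along any epimorphism $M\to L(\la)$.

Every morphism $\Delta(\la)\to L(\la)$ kills $\rad\Delta(\la)$. This defines a ring homomorphism $\End\Delta(\la)\to\End L(\la)$. It is injective, because $\Hom(\Delta(\la),\rad\Delta(\la))=0$ by \eqref{eq_hom}. It is surjective, because for $0\neq\varphi\in\End L(\la)$ the morphism $p_\la$ lifts along $\varphi^{-1}p_\la$. Thus $\End\Delta(\la)$ is a division ring. It follows that epimorphisms between objects of $\dD_\la$ split and have kernels in $\dD_\la$.

Let $q\colon M\to\Delta(\la)$ be an extension of $\Delta(\la)$ by itself. Lift $p_\la$ along $p_\la q$ to $s\colon\Delta(\la)\to M$. Then $qs$ induces the identity of $L(\la)$, so it is the identity. Hence $\dD_\la$ is closed under extensions.

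For simple $Y$, axiom (S2) follows from (hw2). For an epimorphism $M\to\Delta(\la)^n$, let $M_i$ be the preimage of the $i$-th summand. Apply (hw2) to $M_i\to\Delta(\la)\to L(\la)$ to get $X_i\to M_i$. The composite $X_i\to\Delta(\la)$ is an epimorphism by (hw1). So $\bigoplus X_i\to M$ is as required in (S2). We conclude by Theorem \ref{thm_strat}.
\end{proof}

By $(\dagger)$, $\Delta(\la)$ is the projective cover of $L(\la)$ among the objects with weights $\leq\la$. So the standard objects are determined by the order.

\begin{COR}\label{cor_abelian}
The right abelian envelopes of $\La$-thin categories are exactly the categories of finitely presented objects in locally coherent highest weight categories. An essentially small abelian category $\aA$ whose objects have finite length is such an envelope if and only if it satisfies {\rm (hw1)} and {\rm (hw2)} for some indexing of its simple objects by $\La$.
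\end{COR}
\begin{proof}
Combine Theorem \ref{thm_hw} with Proposition \ref{prop_coherent}. The axioms for $\aA$ and for $\Ind\aA$ are equivalent, since an epimorphism $M\to L(\la)$ in $\Ind\aA$ restricts to an epimorphism on a subobject of finite length.
\end{proof}

\subsection{A thin category inside its ind-envelope}~\\

Let $\eE$ be $\La$-thin. We define the \emph{costandard objects} of $\wh{\eE}$ by
$$
\nabla(\la)(X)=\Hom(\pi_\la X,\Delta(\la)).
$$
These functors are exact, so $\Ext^1(\eE,\nabla(\la))=0$ by Lemma \ref{lem_basic}(1). Also $\Hom(\Delta(\mu),\nabla(\la))=0$ for $\mu\neq\la$.

\begin{LEM}\label{lem_socle}
The object $\nabla(\la)$ has a smallest non-zero subobject, and it is isomorphic to $L(\la)$.
\end{LEM}
\begin{proof}
Let $c\colon\Delta(\la)\to\nabla(\la)$ correspond to the identity of $\Delta(\la)$. A non-zero morphism $X\to\nabla(\la)$ with $X\in\eE$ is given by an epimorphism $\pi_\la X\to\Delta(\la)$. Its restriction to $X_{\geq\la}$ is the composite of the epimorphism $X_{\geq\la}\to\pi_\la X\to\Delta(\la)$ with $c$. So every non-zero subobject contains the image of $c$. This image is then a simple quotient of $\Delta(\la)$.
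\end{proof}

For quasi-hereditary algebras the following criterion is proved in \cite{DR}.

\begin{THM}\label{thm_ext}
An object $M\in\wh{\eE}$ lies in $\eE$ if and only if it is finitely presented and $\Ext^1(M,\nabla(\mu))=0$ for all $\mu\in\La$.
\end{THM}
\begin{proof}
Only the `if' part needs a proof. Write $M=X/N$ with $X\in\eE$ and $N$ finitely generated. The vanishing of $\Ext^1$ means that $\Hom(X,\nabla(\mu))\to\Hom(N,\nabla(\mu))$ is onto for all $\mu$. We use induction on the number of standard factors of $X$. Let $\la$ be maximal in the support of $X\neq0$. Then $X_{\geq\la}=\Delta(\la)^r$ with $r>0$, and $X$ has no weight $>\la$.

Suppose that $\la$ is a weight of $N$. By $(\dagger)$ there is a non-zero morphism $\Delta(\la)\to N\subset X$. It factors through a split monomorphism into $X_{\geq\la}$, so it is an inflation into $X$. We divide both $X$ and $N$ by its image and apply the induction hypothesis.

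Suppose that $\la$ is not a weight of $N$. Let $N'$ be the image of $N$ in $X'=X/X_{\geq\la}$. The composite
$$
\Hom(X',\nabla(\mu))\to\Hom(N',\nabla(\mu))\hookrightarrow\Hom(N,\nabla(\mu))
$$
is onto. Indeed, for $\mu\neq\la$ its source equals $\Hom(X,\nabla(\mu))$, and for $\mu=\la$ its target vanishes by Lemma \ref{lem_socle}. So the first map is onto and the second is bijective. By induction $X'/N'\in\eE$. Hence $N'\in\eE$ by Lemma \ref{lem_basic}(2).

The kernel $K$ of $N\to N'$ is finitely generated, because $N'$ is finitely presented. The bijection above and $\Ext^1(N',\nabla(\mu))=0$ give $\Hom(K,\nabla(\mu))=0$ for all $\mu$. By Lemma \ref{lem_socle}, $K$ has no simple quotient, so $K=0$. Thus $M$ is an extension of $X'/N'$ by $X_{\geq\la}$ and lies in $\eE$.
\end{proof}

\begin{EXM}
For any poset $\La$, the functors from $\La^{\opp}$ to vector spaces form a highest weight category. The $\Delta(\la)$ are the linearised representable functors, and $\nabla(\la)=L(\la)$. For $\La=\mathbb{Q}$ the object $\rad\Delta(\la)$ has no simple quotient. So $\Ext^1(L(\la),\nabla(\mu))=0$ for all $\mu$, although $L(\la)\notin\fF(\Delta)$. Hence finite generation does not suffice in Theorem \ref{thm_ext}.
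\end{EXM}

\subsection{Comparison with earlier definitions}\label{ssec_compare}~\\

\begin{REM}\label{rem_classical}
Suppose that every $L(\la)$ has a projective cover $P(\la)$ and that (hw1) holds. Then (hw2) is equivalent to the classical axiom: there is an epimorphism $P(\la)\to\Delta(\la)$ with kernel in $\fF(\{\Delta(\mu)\}_{\mu>\la})$.

The classical axiom implies (hw2) by projectivity. Conversely, (hw2) for $M=P(\la)$ makes $P(\la)$ a summand of $X$. By Theorem \ref{thm_ext} and Lemma \ref{lem_basic}(2), both $P(\la)$ and the kernel of $P(\la)\to\Delta(\la)$ lie in $\fF(\Delta)$. As $\pi_\mu P(\la)$ is a summand of $\pi_\mu X$, the kernel is supported in $\La_{>\la}$.

Together with Proposition \ref{prop_proj}, this shows that Theorem \ref{thm_hw} contains the correspondence of \cite[Proposition 5.7 and Theorem 5.8]{BB}.
\end{REM}

\begin{EXM}\label{exm_bs}
An upper finite or essentially finite highest weight category of \cite{BS} consists of the (locally) finite dimensional modules over a locally unital algebra, and it satisfies the classical axiom. So the category of all modules satisfies Definition \ref{def_hw}. A lower finite highest weight category is a directed union of Serre subcategories which are finite highest weight categories. So it satisfies the conditions of Corollary \ref{cor_abelian}.

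For the $\varepsilon$-stratified categories of \cite[Section 3]{BS}, the subcategory $\dD_\la$ of Definition \ref{def_standard} is the extension closure of the $\varepsilon$-standard objects of weight $\la$.
\end{EXM}

\begin{EXM}
Let $\mathfrak{g}$ be a complex Kac--Moody algebra, with Cartan subalgebra $\mathfrak{h}$ and Borel subalgebra $\mathfrak{b}$. Consider the weight modules in which each vector generates a finite dimensional $\mathfrak{b}$-module. The Verma modules satisfy (hw1) for $\La=\mathfrak{h}^*$. For (hw2), lift a highest weight vector to a weight vector $v\in M$ and take $X=U(\mathfrak{g})\otimes_{U(\mathfrak{b})}U(\mathfrak{b})v$. The poset is interval finite, but neither lower nor upper finite.
\end{EXM}

The original definition \cite[Definition 3.1]{CPS} is phrased in terms of injective objects. We take its ambient category $\cC$ to be a Grothendieck category in which every object is the union of its subobjects of finite length. The simple objects $L(\la)$ are indexed by an interval finite poset. The injective hull $I(\la)$ is the union of a finite or infinite chain $F_1(\la)\subset F_2(\la)\subset\ldots$. The object $A(\la)=F_1(\la)$ has finite composition multiplicities, and the weights of $A(\la)/L(\la)$ are $<\la$. For $n>1$ one has $F_n(\la)/F_{n-1}(\la)\simeq A(\mu_n)$ with $\mu_n>\la$, and each weight occurs finitely often among the $\mu_n$.

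\begin{PROP}\label{prop_cps}
For such a category $\cC$, the exact category $\eE=\fF(\{A(\la)\})^{\opp}$ is $\La$-thin. The objects of finite length in $\cC$ and in $\wh{\eE}$ form opposite categories. In particular, $\cC$ is determined by $\eE$.
\end{PROP}
\begin{proof}
Let $\iI\subset\cC$ be the full subcategory on the $I(\la)$, and put $H(Y)=\Hom(Y,-)|_{\iI}$. The functor $H\colon\cC^{\opp}\to\Fun(\iI,\Ab)$ is exact and faithful. Let $\cC_0\subset\cC$ be the Serre subcategory of objects with finite multiplicities.

We claim that, for $Y\in\cC_0$, every subfunctor $S\subset H(Y)$ equals $H(Y/Y')$, where $Y'$ is the common kernel of the elements of $S$. Let $g\colon Y\to I(\mu)$ vanish on $Y'$. Choose $Y_0\subset Y$ of finite length such that $\mu$ is not a weight of $Y/Y_0$. Finitely many $f_i\in S$ have a common kernel $Y''$ with $Y''\cap Y_0=Y'\cap Y_0$. Then $g|_{Y''}$ factors through a subobject of $Y/Y_0$, so it is zero. By injectivity $g=\sum h_if_i$ for some morphisms $h_i$ in $\iI$. Thus $g\in S$, which proves the claim. Applying it to graphs of morphisms shows that $H$ is fully faithful on $\cC_0$.

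Let $\gG$ consist of the functors $M$ such that every morphism $H(I(\la))\to M$ factors through one of the quotients $H(F_n(\la))$. It is closed under subobjects, quotients and direct sums, so it is a Grothendieck category.

Suppose that the weights of $Y\in\cC_0$ lie in a finitely generated lower ideal $\Gamma$. Then $H(Y)\in\gG$. Indeed, by interval finiteness there is $n$ with $\mu_m\notin\Gamma$ for all $m>n$. The socle of $I(\la)/F_n(\la)$ then has no weight in $\Gamma$, so every morphism $Y\to I(\la)$ lands in $F_n(\la)$. In particular, the finitely generated functors $H(F_n(\la))$ lie in $\gG$, and they generate it.

By the claim, every finitely generated object of $\gG$ is therefore of the form $H(Y)$ with $Y\in\cC_0$. Hence $H$ is a duality between the objects of finite length in $\cC$ and in $\gG$. It also identifies $\eE$ with the extension closure of the objects $\Delta(\la):=H(A(\la))$. These satisfy (hw1) by the claim.

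The morphism $H(I(\la))\to H(L(\la))$ lifts along any epimorphism $M\to H(L(\la))$ in $\gG$, by the Yoneda lemma. The lift factors through some $X=H(F_n(\la))$, which gives (hw2). We conclude by Theorem \ref{thm_hw}(2).
\end{proof}

\section{Existence of abelian envelopes}\label{sec_exist}

We determine the posets over which finite type guarantees a right abelian envelope. The statements for left envelopes follow by reversing the order.

\subsection{Restriction to a lower ideal}~\\

\begin{LEM}\label{lem_lower}
Let $\eE$ be $\La$-stratified, $\Gamma$ a lower ideal, and $\gG_\Gamma\subset\wh{\eE}$ the full subcategory of objects with all weights in $\Gamma$. Every morphism from $X\in\eE$ to an object of $\gG_\Gamma$ factors through $X\to\pi_\Gamma X$, and $\gG_\Gamma\simeq\wh{\eE_\Gamma}$. If $\Gamma$ is finite and $\eE$ is of finite type, then the objects of $\eE_\Gamma$ have finite length in $\wh{\eE}$.
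\end{LEM}
\begin{proof}
The factorisation follows from \eqref{eq_hom}. The category $\gG_\Gamma$ contains $\eE_\Gamma$ and is closed under subquotients, extensions and direct sums. By the factorisation and the exactness of $\pi_\Gamma$, the subcategory $\eE_\Gamma$ generates it and satisfies $(*)$. So Proposition \ref{prop_recog} applies.

In the finite case, Proposition \ref{prop_proj} and Lemma \ref{lem_basic}(3) give $\gG_\Gamma\simeq\Mod A$ for a finite dimensional algebra $A$. By $\Hom$-finiteness, $\eE_\Gamma\subset\fmod A$.
\end{proof}

\subsection{The posets for which the envelope exists}~\\

\begin{THM}\label{thm_exist}
Fix a field $k$ and a poset $\La$.
\begin{enumerate}
\item Every $\La$-stratified category $\eE$ of finite type has a right abelian envelope if and only if $\La$ is lower finite. In this case $\aA_r(\eE)$ consists of the objects of finite length in $\wh{\eE}$.
\item Every $\La$-thin category of finite type has a right abelian envelope if and only if $\La_{\leq\la}$ is finite for every non-maximal $\la$.
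\end{enumerate}
\end{THM}
\begin{proof}
By Proposition \ref{prop_coherent}, we have to decide when $\wh{\eE}$ is locally coherent.

Let $\La$ be lower finite. By Lemma \ref{lem_lower}, all objects of $\eE$ have finite length. A finitely generated object is a quotient of one of them by a subobject of finite length. So the finitely generated objects, the finitely presented objects and the objects of finite length coincide. This proves sufficiency in (1).

Now let $\eE$ be thin and $\La$ as in (2). Coherent objects are closed under extensions, so it suffices to show that each $\Delta(\la)$ is coherent. A proper finitely generated subobject $N\subset\Delta(\la)$ has weights in $\La_{<\la}$. By Lemma \ref{lem_lower}, it is a quotient of some $X\in\eE_{<\la}$. The support of $X$ consists of finitely many non-maximal elements, so it generates a finite lower ideal. Hence $X$ has finite length, and $N$ is finitely presented.

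For necessity, suppose that infinitely many distinct elements $c_1,c_2,\ldots$ lie strictly below some $a$. In case (1) put $b=a$. In case (2) we may assume that $a$ is not maximal, and we choose $b>a$. Consider the $k$-linear category with set of objects $\La$ whose morphisms have a basis consisting of the identities and
$$
u_i\colon c_i\to a\quad(i\geq1),\qquad v\colon a\to b .
$$
The composite of any two non-identity basis elements is zero. Let $\eE$ be its additive hull, with the split exact structure.

This category is $\La$-stratified and of finite type. Its strata are $\vect$, except that for $b=a$ the stratum at $a$ is $\proj k[v]/(v^2)$. In particular, it is thin if $b>a$. The category $\wh{\eE}$ consists of all additive functors. The kernel of $v\colon\Hom(-,a)\to\Hom(-,b)$ is semisimple and contains all $u_i$, so it is not finitely generated. Hence $\wh{\eE}$ is not locally coherent.
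\end{proof}

For lower finite posets the theorem of \cite{BB} thus holds in its original form.

\begin{COR}
Let $k$ be algebraically closed and $\La$ lower finite. The lower finite highest weight categories of \cite{BS} with poset $\La$ are exactly the right abelian envelopes of $\La$-thin categories of finite type.
\end{COR}
\begin{proof}
By Theorem \ref{thm_exist} and Lemma \ref{lem_lower}, $\aA_r(\eE)$ is the union of its Serre subcategories $\aA_r(\eE_\Gamma)$ over the finite lower ideals $\Gamma$. These are finite highest weight categories by Remark \ref{rem_classical}, as the definition in \cite{BS} requires. The converse is Example \ref{exm_bs}. Finite type holds there because $\Hom$ and $\Ext^1$ are computed in the finite Serre subcategories.
\end{proof}

\section{Ringel duality}\label{sec_ringel}

We define the dual of a stratified exact category and decide when dualising twice returns the original category. We then pass to ind-envelopes. In this section all categories and functors are $k$-linear.

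\subsection{The dual of a stratified exact category}~\\

The \emph{support} of a functor on a stratified category is the set of $\la$ for which its restriction to the $\la$-th stratum is non-zero.

\begin{DEF}
The \emph{Ringel dual} $\eE^*$ of a $\La$-stratified category $\eE$ is the category of exact functors $\eE^{\opp}\to\vect$ with finite support. Its conflations are the pointwise short exact sequences. We write $\eE^*_\Gamma$ for the subcategory of functors supported in $\Gamma$.
\end{DEF}

By the nine lemma, $\eE^*$ is closed under extensions in the abelian category of all functors $\eE^{\opp}\to\vect$. So it is an exact category.

\begin{PROP}\label{prop_dual}
The subcategories $\eE^*_\la$ form a $\La^{\opp}$-stratification of $\eE^*$, and $\eE^*_\Gamma=\fF(\{\eE^*_\la\}_{\la\in\Gamma})$. For convex $\Gamma$, restriction is an equivalence of exact categories $\eE^*_\Gamma\simeq(\eE_\Gamma)^*$.
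\end{PROP}
\begin{proof}
Each $\eE^*_\Gamma$ is closed under extensions and direct summands of functors. For an upper ideal $U$ and $Z\in\eE^*$, the sequences
$$
0\to Z(X/X_U)\to Z(X)\to Z(X_U)\to0
$$
form a conflation in $\eE^*$ by Lemma \ref{lem_torsion}. It divides the support of $Z$ into the parts outside and inside $U$. By iterating, we filter $Z$ by functors supported at single points of its support. This gives (E2) and the description of $\eE^*_\Gamma$.

Denote the last term of this conflation by $\rho Z$. The functor $\rho$ is exact. Let $Y'\in\eE^*_\la$ and $Y\in\eE^*_\mu$ with $\mu\not\leq\la$, and take $U=\La_{\geq\mu}$. Then $\rho Y'=0$ and $Y\simeq\rho Y$. By naturality, $\Hom(Y',Y)=0$. Every conflation $Y\to Z\to Y'$ is split by $Z\to\rho Z\simeq\rho Y\simeq Y$. This is (E1) for $\La^{\opp}$.

Let $\Gamma=U\setminus V$ be convex and $Y\in\eE^*_\Gamma$. The functor $Y$ vanishes on $X/X_U$ and on $X_V$. Hence $Y(X)\simeq Y(X_U)\simeq Y(\pi_\Gamma X)$. So composition with $\pi_\Gamma$ is an exact quasi-inverse to restriction.
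\end{proof}

There is an exact functor
$$
\ev\colon\eE\to\eE^{**},\qquad \ev(X)(Y)=Y(X)^\vee .
$$
It maps $\eE_\Gamma$ to $\eE^{**}_\Gamma$. For convex $\Gamma$, Proposition \ref{prop_dual} applied twice gives
\begin{equation}\label{eq_local}
\eE^{**}_\Gamma\simeq(\eE^*_\Gamma)^*\simeq(\eE_\Gamma)^{**}.
\end{equation}
Both equivalences come from restriction. So they identify $\ev|_{\eE_\Gamma}$ with the functor $\ev$ of the category $\eE_\Gamma$.

\subsection{Biduality}~\\

\begin{LEM}\label{lem_finite}
If $\La$ is finite and $\eE$ is of finite type, then $\eE^*$ is of finite type and $\ev$ is an equivalence of exact categories.
\end{LEM}
\begin{proof}
Let $P$ be a projective generator (Proposition \ref{prop_proj}) and $A=\End P$. Then $\wh{\eE}\simeq\Mod A$, and $\eE$ is fully exact in $\fmod A$. By Lemma \ref{lem_basic}(1), the assignment $Y\mapsto\Hom(-,Y)$ identifies
$$
\yY=\{Y\in\fmod A\mid\Ext^1(\eE,Y)=0\}
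$$
with $\eE^*$. The exact structures agree: short exact sequences in $\yY$ stay exact under $\Hom(X,-)$ for $X\in\eE$, and the converse follows by taking $X=P$.

Every $X\in\eE$ has a syzygy in $\eE$, so $\Ext^2(\eE,\yY)=0$. Hence $\yY$ is closed under cokernels of monomorphisms. It contains the injective modules. Therefore $\yY^{\opp}\simeq\yY^\vee\subset\fmod A^{\opp}$ has the projective generator $A$. The preceding paragraph used only a projective generator and $\Hom$-finiteness, so it applies to $\yY^\vee$. It shows that $M\mapsto\Hom(M,-)^\vee$ is an equivalence of exact categories
$$
\{M\in\fmod A\mid\Ext^1(M,\yY)=0\}\simeq\eE^{**}.
$$
Under this equivalence $\ev$ is the inclusion of $\eE$. Thus $\ev$ identifies $\eE$ with a fully exact subcategory of $\eE^{**}$.

Consider first a single stratum. For $\eE=\proj B$ these formulas give $\eE^*\simeq\fmod B$ and $\eE^{**}=\eE$. For $\eE=\fmod B$, the category $\eE^*$ consists of the injective modules, so it is equivalent to $\proj B$. Again $\eE^{**}=\eE$.

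In general, Proposition \ref{prop_dual} now shows that the strata of $\eE^*$ have the required form. The category $\eE^*\simeq\yY$ is $\Hom$- and $\Ext^1$-finite. By \eqref{eq_local}, the image of $\ev$ contains all strata of $\eE^{**}$. It is closed under extensions, so it is the whole category.
\end{proof}

\begin{THM}\label{thm_bidual}
For a field $k$ and a poset $\La$ the following are equivalent.
\begin{enumerate}
\item $\La$ is interval finite.
\item For every $\La$-stratified category $\eE$ of finite type, $\eE^*$ is of finite type and $\ev\colon\eE\to\eE^{**}$ is an equivalence of stratified categories.
\item Every $\La$-thin category $\eE$ of finite type is equivalent to $\eE^{**}$ as a stratified category.
\item For every $\La$-thin category $\eE$ of finite type, $\eE^*$ is $\Hom$-finite.
\end{enumerate}
\end{THM}
\begin{proof}
Assume (1). Every finite subset of $\La$ lies in a finite convex subset $\Gamma$. Hence $\eE$, $\eE^*$ and $\eE^{**}$ are the directed unions of their fully exact subcategories $\eE_\Gamma$, $\eE^*_\Gamma$ and $\eE^{**}_\Gamma$ over such $\Gamma$. So (2) follows from Proposition \ref{prop_dual}, \eqref{eq_local} and Lemma \ref{lem_finite}. Clearly (2) implies (3) and (4).

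Suppose that (1) fails. Choose $a<b$ and distinct elements $c_1,c_2,\ldots$ strictly between them. Consider the quiver with vertex set $\La$ and arrows $a\to c_i\to b$, and let $w_i$ be the path from $a$ to $b$ through $c_i$. Let $\eE$ be the category of its representations of finite total dimension. It is $\La$-thin of finite type, with the simple representations as $\Delta(\la)$. Note that $\Ext^1(\eE_a,\eE_b)=0$.

As $\eE$ is abelian and its objects have finite length, exact functors are injective in $\wh{\eE}=\Ind\eE$ by Baer's criterion. So all conflations in $\eE^*$ split. Its objects are the finite direct sums of the functors $\nabla(\la)=\omega_\la^\vee$, where $\omega_\la(X)$ is the space of $X$ at the vertex $\la$.

Let $V_{\la\mu}=\Hom(\nabla(\mu),\nabla(\la))$. This is the space of natural transformations $\omega_\la\to\omega_\mu$. By Proposition \ref{prop_dual}, $V_{\la\la}=k$, and $V_{\la\mu}=0$ unless $\la\leq\mu$. The $w_i$ are linearly independent in $V_{ab}$, so (4) fails.

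Let $c\neq a,b$. Only finitely many paths start or end at $c$. So $\omega_c$ is represented by a projective object of $\eE$, and $\omega_c^\vee$ by an injective one. By the Yoneda lemma, $V_{cb}$ and $V_{ac}$ are spanned by paths. Hence the composites $\omega_a\to\omega_c\to\omega_b$ lie in the span $W$ of the $w_i$. The sum $s=\sum_i w_i$ is finite on each representation, so it defines an element of $V_{ab}$. For each $i$ it is non-zero on some representation supported on $\{a,c_i,b\}$. Hence $s\notin W$. Choose a linear form $\varphi$ on $V_{ab}$ with $\varphi(W)=0$ and $\varphi(s)=1$.

Since $\eE^*$ is split exact, an object of $\eE^{**}$ is a family of spaces $Z_\la$ of finite total dimension, with maps $V_{\la\mu}\otimes Z_\la\to Z_\mu$ compatible with composition and identities. Put $Z_a=Z_b=k$ and $Z_c=0$ otherwise, and let $V_{ab}$ act by $\varphi$. This is compatible with composition because $\varphi(W)=0$. The resulting object is indecomposable and has support $\{a,b\}$. Thus $\Ext^1(\eE^{**}_a,\eE^{**}_b)\neq0$, and (3) fails.
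\end{proof}

In the finite case Ringel duality is a form of Koszul duality \cite{BK}. From that point of view, the last example is the familiar appearance of a completion in a Koszul dual.

\subsection{Ringel duality for highest weight categories}~\\

We say that a standardly stratified category $\gG$ is \emph{of finite type} if $\fF(\dD)$ is. Its \emph{Ringel dual} $\mathbf{RD}(\gG)$ is then the ind-envelope of $\fF(\dD)^*$.

\begin{COR}\label{cor_rd}
Let $\La$ be interval finite and $\gG$ a standardly $\La$-stratified category of finite type. Then $\mathbf{RD}(\gG)$ is standardly $\La^{\opp}$-stratified of finite type, and $\mathbf{RD}(\mathbf{RD}(\gG))\simeq\gG$ canonically. If $\gG$ is a highest weight category, so is $\mathbf{RD}(\gG)$, and its standard objects are the costandard objects of $\gG$.
\end{COR}
\begin{proof}
Apply Theorems \ref{thm_strat}, \ref{thm_hw} and \ref{thm_bidual}. In the thin case, Proposition \ref{prop_dual} shows that $\eE^*_\la$ consists of the finite direct sums of copies of $\nabla(\la)$, and that $\End\nabla(\la)\simeq\End\Delta(\la)$.
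\end{proof}

The usual definition of the Ringel dual \cite{Ri,BS} uses \emph{tilting objects}. The tilting objects which lie in $\eE$ are its injective objects, that is, the $T\in\eE$ for which $\Hom(-,T)$ is exact.

\begin{PROP}\label{prop_tilt}
Let $\eE$ be of finite type and $\tT\subset\eE$ the subcategory of injective objects. Assume that every object has an inflation into an object of $\tT$, and that $\Hom(-,T)$ has finite support for all $T\in\tT$. Then $\tT$ is projectively generating in $\eE^*$, and
$$
\mathbf{RD}(\wh{\eE})\simeq\Fun(\tT^{\opp},\Ab).
$$
The assumptions hold if $\La$ is lower finite.
\end{PROP}
\begin{proof}
By the Yoneda lemma, $\tT$ embeds into $\eE^*$ as a full subcategory of projective objects. Choose an injective generator $J_\la$ of each stratum and an inflation $J_\la\to T_\la$ with $T_\la\in\tT$. For $Y\in\eE^*$, let $T$ be the sum of the $T_\la$ over the support of $Y$. Consider the canonical morphism
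$$
u\colon\Hom(-,T)\otimes Y(T)\to Y .
$$
It is onto at $T$. If it is onto at $X'$ and $X\to X'$ is an inflation, then it is onto at $X$, because $Y(X')\to Y(X)$ is onto. Hence $u$ is onto on all strata, and then on $\eE$ by the five lemma. Its kernel is an exact functor by the nine lemma, so $u$ is a deflation. Now apply Lemma \ref{lem_basic}(3).

Let $\La$ be lower finite. Every object $T$ lies in $\eE_\Gamma$ for a finite lower ideal $\Gamma$, and then $\Hom(-,T)=\Hom(\pi_\Gamma(-),T)$. So this functor has finite support, and the injective objects of $\eE_\Gamma$ are injective in $\eE$. There are enough of them by Proposition \ref{prop_proj} for $\eE_\Gamma^{\opp}$.
\end{proof}

In the finite, lower finite and tilting-bounded essentially finite cases, the Ringel dual of \cite{Ri,BS} is by definition the category of (locally) finite dimensional modules over $\tT$. The upper finite duality of \cite{BS} is inverse to the lower finite one. So Corollary \ref{cor_rd} extends these dualities. We end with a simple case outside their range.

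\begin{EXM}
Let $\eE$ be the category of finite dimensional representations of the quiver $\cdots\to n\to n+1\to\cdots$. It is $\mathbb{Z}$-thin, with simple standard objects, and it is its own right and left abelian envelope. It has no non-zero projective or injective objects, so $\tT=0$.

As in the proof of Theorem \ref{thm_bidual}, $\eE^*$ is split exact and additively generated by the $\nabla(n)$. Restriction to finite intervals shows that $\Hom(\nabla(n),\nabla(m))$ is spanned by the path from $m$ to $n$, and is zero if there is none. So the Ringel dual of $\Ind\eE$ is the category of all representations of the quiver. Its standard objects are the indecomposable projective representations generated at the vertices. By Corollary \ref{cor_rd}, dualising again gives back $\Ind\eE$.
\end{EXM}

\appendix
\section{Finiteness in Grothendieck categories}\label{sec_app}

We list the standard facts used above, see \cite[Section 1]{He}.

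An object of a Grothendieck category is \emph{finitely generated} if it is not a directed union of proper subobjects. Such objects form an essentially small subcategory, closed under quotients and extensions. By Zorn's lemma, each non-zero one has a simple quotient. The category is \emph{locally finitely generated} if these objects generate it. A simple subquotient of an extension is a subquotient of one of its two ends. A simple subquotient of a direct sum is a subquotient of one of the summands.

An object $X$ is \emph{finitely presented} if $\Hom(X,-)$ commutes with filtered colimits. Assume that such objects generate the category. They are closed under extensions and under quotients by finitely generated subobjects. An epimorphism from a finitely generated object to a finitely presented one has a finitely generated kernel.

A finitely presented object is \emph{coherent} if all its finitely generated subobjects are finitely presented. Coherent objects are closed under extensions. The category is \emph{locally coherent} if coherent objects generate it. This holds if and only if the finitely presented objects are closed under kernels, and hence form an abelian subcategory. The locally coherent categories are exactly the categories $\Ind\aA$ with $\aA$ essentially small and abelian.

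\end{document}
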